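# Continuous piecewise expanding maps without absolutely continuous invariant probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A piecewise real-analytic expanding map of the plane has a finite, nonzero number of ergodic absolutely continuous invariant probabilities. Examples of Tsujii and Buzzi show that this can fail for piecewise $C^r$ maps. We prove that it fails even for continuous maps with $C^\infty$ branches. We construct such a map of the square for which almost every orbit is statistically attracted to a fixed point, and another with infinitely many ergodic absolutely continuous invariant probabilities. The second phenomenon also occurs for two copies of a continuous mixing circle map with an arbitrarily weak smooth coupling.

## 1. Introduction

A piecewise $C^2$ expanding map of the interval has a finite, nonzero number of ergodic absolutely continuous invariant probabilities (acip's) [13, 14]. In higher dimension the same is known when the expansion dominates the complexity of the singular set [8, 15, 16], for generic maps [6], for piecewise affine maps [20], and for piecewise real-analytic maps of the plane [2, 18]. It is false in general. For each finite $r$, Tsujii [19] built a piecewise $C^r$ expanding map of the plane with an open set of orbits statistically attracted to a point. Buzzi [3] developed this example into maps with no acip and maps with infinitely many.

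In this paper we ask whether existence and finiteness hold for *continuous* piecewise expanding maps, whose only singularities are creases. This class contains, for instance, weakly coupled tent maps. Continuous piecewise affine maps can have any finite number of chaotic attractors [17], but as far as we know no continuous counterexample has been given in any class $C^r$ with $r\ge2$. We show that both properties fail, even with $C^\infty$ branches. Our first result concerns existence.

**Theorem 1.1.** *There is a continuous piecewise $C^\infty$ expanding map $F$ of the square, with a fixed point $z_*$, such that*
$$\frac1n\sum_{t=0}^{n-1}\delta_{F^t(z)}\longrightarrow\delta_{z_*}\qquad\text{for Lebesgue almost every } z .$$
*In particular, $F$ has no acip.*

The second result concerns finiteness.

**Theorem 1.2.** *There is a continuous piecewise $C^\infty$ expanding map of the square with infinitely many ergodic acip's. Their basins cover almost every point.*

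By the results quoted above, one cannot lower the dimension or replace $C^\infty$ by real-analytic. Products with the tent map give continuous examples with no acip, and with infinitely many, in every dimension $d\ge 2$.

Our third result deals with coupled maps. Weak coupling of mixing expanding maps with large slopes preserves the uniqueness of the acip [11]. Blank [1, Theorem 1.3] showed that periodic singular points allow it to create several localized acip's. We obtain infinitely many from a single coupling.

**Theorem 1.3.** *There is a continuous piecewise affine expanding circle map $f$, with a unique and mixing acip, that has the following property. For every $r\ge1$ and $\varepsilon>0$ there is a $C^\infty$ function $h$ with $\|h\|_{C^r}<\varepsilon$ such that*
$$F_h(x,y)=\big(f(x)+h(y),\ f(y)+h(x)\big)$$
*is piecewise expanding, has infinitely many ergodic acip's, and has a physical measure supported on two fixed points.*

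The constructions start from an idea of Del Magno, Lopes Dias, Duarte and Gaivão [7, Section 5]. They study *doubling orbits* of interval maps, that is, singular points whose two one-sided orbits merge and then return to the singular point. A small change of parameters opens a small invariant region along such an orbit, and this region carries a new ergodic component. A fixed turning point is the shortest orbit of this kind, and its instability goes back to Keller [10].

We put such a turning point in the coordinate $y$ and let $x$ act as the bifurcation parameter. While $x$ follows a prescribed itinerary, it positions the fold so that an interval of values of $y$ is halved at each step. The coordinates are then exchanged, and the compressed interval selects the next itinerary. Repeating the same itinerary gives an ergodic component, while passing to a longer one gives a wandering set.

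Squeezing a rectangle along a singular curve tailored to its orbit is Tsujii's idea [19]. Chains of ever longer passages near a hyperbolic set also appear in [5, 9]. The difficulty caused by continuity is that unwanted points cannot be cut away. Some orbits follow an itinerary for a long time and leave it strongly compressed, and they must be prevented from forming acip's of their own. We achieve this with a one-sided fold, which makes $y$ negative as soon as the itinerary is abandoned.

The paper is organized as follows. Section 2 contains definitions and three tools. In Section 3 we construct the maps of the square, and in Section 4 we prove Theorems 1.1 and 1.2. Section 5 contains the proof of Theorem 1.3.

## 2. Piecewise Expanding Planar Maps

A *cell* is a closed topological disc bounded by finitely many $C^\infty$ arcs meeting at nonzero angles. A map $F$ defined on a rectangle or on the torus is *piecewise expanding* if there are $\sigma>1$ and finitely many cells $C_i$ such that

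1. the cells cover the domain and have disjoint interiors,
2. on $\operatorname{int}C_i$ the map $F$ agrees with a $C^\infty$ map $F_i$ defined near $C_i$,
3. $\|DF_i(z)u\|\ge\sigma\|u\|$ for all $z\in C_i$ and all vectors $u$.

After subdividing the cells, each $F_i$ is injective. Preimages of Lebesgue null sets under $F$ are null. The *basin* of a probability $\mu$ is the set of $z$ such that $\frac1n\sum_{t<n}\delta_{F^t(z)}\to\mu$ weakly. We call $\mu$ *physical* if its basin has positive Lebesgue measure.

### 2.1. Piecewise affine maps

**Theorem 2.1** (Tsujii [20]). *Let $F$ be a piecewise expanding self-map of a rectangle, with polygonal cells and affine branches. Then $F$ has finitely many ergodic acip's, and their basins cover almost every point.*

**Corollary 2.2.** *Let $F$ be continuous and piecewise expanding. Suppose that $F^n$ maps a rectangle $B$ into itself and is piecewise affine there. Then $F$ has ergodic acip's supported in $\bigcup_{t<n}F^t(B)$ whose basins cover almost every point of $B$.*

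*Proof.* Apply Theorem 2.1 to $F^n|_B$, and replace each measure $\nu$ by $\frac1n\sum_{t<n}F^t_*\nu$. ∎

### 2.2. Sums of bumps

Let $f$ be a one-dimensional map which is affine, with slope of modulus between $1$ and $D$, on each of finitely many disjoint closed intervals. We call these intervals *letters*. For a word $a=a_0\cdots a_{n-1}$ of length $|a|=n$, put
$$[a]=\{x: f^t(x)\in a_t\text{ for }0\le t<n\}.$$
We only use words with $f(a_t)\supset a_{t+1}$. Then $[a]$ is an interval, and $f^{n}$ maps it affinely onto $f(a_{n-1})$.

**Lemma 2.3.** *Let $\mathcal A$ be a family of words, none of which is a proper prefix of another. Let $\chi$ be a $C^\infty$ function with bounded derivatives that vanishes near the endpoints of $f(a_{|a|-1})$ for every $a\in\mathcal A$. Suppose that, for each $r$, the numbers $\alpha_aD^{r|a|}$ tend to $0$ as $a$ runs through $\mathcal A$. Then the function equal to $\alpha_a\,\chi\circ f^{|a|}$ on each $[a]$, and to zero elsewhere, is $C^\infty$. Its $C^r$ norm is at most $\|\chi\|_{C^r}\sup_a|\alpha_a|D^{r|a|}$.*

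*Proof.* The function is a sum of smooth terms with disjoint supports. The $C^r$ norm of each term is at most $\|\chi\|_{C^r}|\alpha_a|D^{r|a|}$, so the sum converges in every $C^r$. ∎

### 2.3. Joining two curves

A *zigzag* is a continuous piecewise affine function of one variable. Any two points of an interval can be joined by a zigzag that stays in the interval and has arbitrarily steep slopes.

Set $\mathbf e=(4,1)/\sqrt{17}$ and $\mathbf n=(-1,4)/\sqrt{17}$. A continuous piecewise affine curve $\gamma:[-2,2]\to\mathbb R^2$ is *transverse* if $|\langle\gamma',\mathbf n\rangle|\ge1.05$ on each piece. Vertical curves of speed at least $1.1$ are transverse, and so are horizontal curves of speed at least $5$.

**Definition 2.4.** Let $G$ be defined on $\Delta\times[-2,2]$, where $\Delta$ is an interval. We say that $\Delta$ has *rate* $s$ if, whenever $|y-y'|\le|x-x'|$, the images $(X,Y)=G(x,y)$ and $(X',Y')=G(x',y')$ satisfy
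$$|X-X'|\ge s|x-x'|\qquad\text{and}\qquad |Y-Y'|\le|X-X'| .$$

The next lemma is a corrugation argument in the spirit of Nash and Kuiper [12].

**Lemma 2.5.** *Let $\mathcal O\subset\mathbb R^2$ be open. Let $\Gamma:[0,1]\times[-2,2]\to\mathcal O$ be continuous, and polynomial on each rectangle of a finite grid. Suppose that $\Gamma(s,\cdot)=\gamma_0$ for $s\le\frac14$ and $\Gamma(s,\cdot)=\gamma_1$ for $s\ge\frac34$, where $\gamma_0,\gamma_1$ are transverse. Given $\eta>0$, for every small $\delta>0$ there is a continuous piecewise expanding map $G:[0,\delta]\times[-2,2]\to\mathcal O$ such that*

1. *$G(0,\cdot)=\gamma_0$ and $G(\delta,\cdot)=\gamma_1$,*
2. *$[0,\delta]$ is a finite union of intervals whose rates $s_i$ satisfy $\sum_i1/s_i<\eta$.*

*Proof.* Choose $\varepsilon>0$ such that the closed $2\varepsilon$-neighbourhood of the image of $\Gamma$ lies in $\mathcal O$. Let $\xi:[-2,2]\to[0,\varepsilon]$ be a zigzag with slopes of modulus at least $\sup\|\partial_y\Gamma\|+2$. Put
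$$\widetilde\Gamma(s,y)=\Gamma(s,y)+\min\{\xi(y),\,4\varepsilon s,\,4\varepsilon(1-s)\}\,\mathbf n .$$
Then $|\langle\partial_y\widetilde\Gamma,\mathbf n\rangle|\ge1.05$ on every piece. Where the minimum equals $\xi$, this follows from the choice of $\xi$. Elsewhere $s\notin[\frac14,\frac34]$, and it follows from the transversality of $\gamma_0$ and $\gamma_1$. Let $L$ be a Lipschitz constant of $\widetilde\Gamma$.

Fix $\delta<\eta\varepsilon/2$. Let $\zeta:[0,\delta]\to[0,\varepsilon]$ be the zigzag with $\zeta(0)=\zeta(\delta)=0$ and $2k$ surjective branches of slopes $\pm\rho$, where $\rho=2k\varepsilon/\delta$. Define
$$G(x,y)=\widetilde\Gamma(x/\delta,y)+\zeta(x)\,\mathbf e .$$
This map takes values in $\mathcal O$, satisfies (1), and is polynomial on finitely many polygons. With the basis $(\mathbf e,\mathbf n)$ in the target,
$$DG=\begin{pmatrix}\pm\rho+a_1&a_2\\ a_3&a_4\end{pmatrix},\qquad |a_i|\le L+L/\delta,\qquad |a_4|\ge1.05 .$$
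As $k\to\infty$, the difference between $DG^{-1}$ and $\operatorname{diag}(0,1/a_4)$ tends uniformly to zero. So $G$ is piecewise expanding for large $k$.

Finally, let $x,x'$ lie in one branch of $\zeta$, and let $|y-y'|\le|x-x'|$. Then $G(x,y)-G(x',y')$ differs from $\pm\rho(x-x')\mathbf e$ by at most $(L+L/\delta)|x-x'|$. For large $k$ each branch therefore has rate $\rho/2$. The reciprocals of these rates add up to $4k/\rho=2\delta/\varepsilon<\eta$. ∎

## 3. Maps of the Square

In this section we construct a map $F$ of $Q=[-2,2]^2$. The construction depends on a function $\pi$. We take $\pi(m)=m+1$ for Theorem 1.1 and $\pi(m)=m$ for Theorem 1.2. Throughout Sections 3 and 4,
$$\lambda=11/10,\qquad \Lambda=6/5 .$$

### 3.1. The horizontal coordinate

Let $J_0=[-1,1]$. Choose disjoint closed intervals $V,W,J_1\subset\operatorname{int}J_0$ with $|V|=|J_0|/\Lambda$, and disjoint closed intervals $T,T',S\subset\operatorname{int}J_1$. Put $E=V\cup W\cup T\cup T'$.

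Let $f$ be increasing and affine on each of the four letters $V,W,T,T'$, with
$$f(V)=f(W)=J_0,\qquad f(T)=f(T')=J_1 .$$
We take $W,T,T'$ so short that the sum $\theta$ of the reciprocals of the four slopes is less than $1$. The slope on $V$ is $\Lambda$, and the other slopes are larger. Denote the largest slope by $D$. Note that the letters $T,T'$ cannot be followed by $V$ or $W$.

Let $H_0$ be an open neighbourhood of $\partial J_0\cup\partial J_1$ whose closure lies in $(-2,2)$ and misses $E\cup S$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ outside $H_0$ and to $0$ near $\partial J_0\cup\partial J_1$.

We call the words $V^nW$ *blocks* and the words $T^mT'$ *labels*, where $n,m\ge1$. Both are called *syllables*. For $m\ge2$ define
$$\omega_m=(V^2W)(V^4W)\cdots(V^{2m^2}W)\;(V^{2m^3+1}W)(V^{2m^3+3}W)\cdots(V^{2m^3+2m^2-1}W)\;(T^mT').$$
The blocks with even exponent are shared by all sufficiently long $\omega_m$. Every other syllable belongs to just one $\omega_m$. Hence:

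> $(\ast)$ A syllable occurs at most once in each $\omega_m$, and it is preceded by the same word wherever it occurs.

The number of letters before the label is $N_m=2m^5+2m^4+3m^2$. Set
$$K_m=|\omega_m|+m^4=N_m+m+1+m^4,\qquad I_m=\{x\in[\omega_mT^{m^4}]: f^{K_m}(x)\in S\}.$$
Then $I_m$ is a subinterval of $V$. Only $O(m^4)$ of the $K_m$ letters differ from $V$, so
$$|I_m|=\Lambda^{-2m^5+O(m^4)} .\tag{3.1}$$

### 3.2. Addresses

From now on we only consider $m\ge m_0$, where $m_0\ge2$ is chosen in Section 3.3. Positions in a word are counted from $0$.

For $0\le t<N_m$, position $t$ of $\omega_m$ lies in a block. The *address* of $(m,t)$ is the subword that starts at $t$ and runs to the end of the second syllable after that block, or to the end of $\omega_m$ if this comes first. An address is *common* if its last syllable is a block with even exponent.

**Lemma 3.1.** *Let $a$ be the address of $(m,t)$.*

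1. *No address is a proper prefix of another. The word $a$ determines $t$, and if $a$ is not common it also determines $m$.*
2. *If $a$ is common, then $t<m^4+2m^2$ and $|a|\le6\sqrt{t+1}+9$. Moreover, $a$ is the address of $(m',t)$ for every $m'\ge m$.*
3. *If $a$ is not common, then $t\ge m^4/2$ and $|a|\le12m^3$.*

*Proof.* An address consists of $V^jW$ with $j\ge0$, followed either by a label or by a block and one more syllable. Each of these parts ends at its first letter $W$ or $T'$, so no address is a proper prefix of another. The rest of (1) follows from $(\ast)$ applied to the last syllable.

The block $V^{2i}W$ starts at position $i^2-1$ and has length $2i+1$, which gives (2). In case (3), position $t$ does not precede the block $V^{2(m^2-1)}W$, so $t\ge m^4-2m^2\ge m^4/2$. Every syllable of $\omega_m$ has length at most $4m^3$. ∎

By (1), we may speak of the *time* $t$ of an address. The next lemma says that overlapping addresses force a whole itinerary.

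**Lemma 3.2.** *Let $\iota$ be a finite word in which the letters $V,W$ occupy exactly the positions $0,\dots,N-1$, with $N\ge1$. Suppose that an address starts at each of these positions, and that the one at position $0$ has time $0$. Then $\iota$ begins with some $\omega_m$, and $N=N_m$.*

*Proof.* The first address shows that $\iota$ begins with the first three syllables of the words $\omega_m$.

Suppose that $\iota$ begins with the first $i\ge3$ syllables $e_1\cdots e_i$ of some $\omega_m$, and that $e_i$ is a block. The address starting at the beginning of $e_{i-1}$ must have the form $e_{i-1}e_ie'$, where $e_i,e'$ are consecutive syllables of some $\omega_{m'}$. By $(\ast)$, the word $\omega_{m'}$ begins with $e_1\cdots e_ie'$, and so does $\iota$. Since $\iota$ is finite, this process reaches a label. ∎

### 3.3. The crease

Let $P$ be the increasing affine bijection from $[0.51,0.53]$ to $V$. Define $c_m>0$ by
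$$P(\lambda^{K_m}c_m)=\min I_{\pi(m)} .$$
In particular $c_m\le\lambda^{-K_m}$. Choose $m_0$ so large that, for all $m\ge m_0$,
$$\lambda^{-m^4}<1/10,\qquad c_m\le2^{-2t-1}\quad\text{for }0\le t\le m^4+2m^2,\tag{3.2}$$
$$\lambda^{K_m}\,[\,c_m,\ c_m+2^{1-N_m}\,]\subset P^{-1}(I_{\pi(m)}).\tag{3.3}$$
Condition (3.3) holds for large $m$ by (3.1), because $\lambda\Lambda<2$ and both $N_m$ and $K_m$ equal $2m^5+O(m^4)$.

For $t\ge0$ define
$$l_{m,t}=\max\{c_m,2^{-2t-1}\},\qquad u_{m,0}=1,\qquad u_{m,t+1}=\tfrac12(u_{m,t}+l_{m,t+1}).$$

**Lemma 3.3.** *If $w\in[l_{m,t},u_{m,t}]$, then $\min\{w,\,2u_{m,t+1}-w\}\in[l_{m,t+1},u_{m,t+1}]$. Moreover,*
$$u_{m,t}\le c_m+\tfrac54\,2^{-t}.$$

*Proof.* We omit the index $m$ from $l$ and $u$. We have $w\ge l_t\ge l_{t+1}$ and $2u_{t+1}-w\ge2u_{t+1}-u_t=l_{t+1}$. The minimum of the two numbers is at most their average $u_{t+1}$.

For the bound, put $d_t=2^t(u_t-c_m)$. Then $d_0\le1$ and $d_{t+1}\le d_t+2^{-t-3}$. ∎

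To the address $a$ of $(m,t)$ we assign the height
$$\alpha_a=\lambda^tu_{m,t+1}>0 .$$
This depends only on $a$. Indeed, by Lemma 3.1 only common addresses need checking, and (3.2) shows that $u_{m,t+1}$ does not depend on $m$ for those. Since $t<N_m\le K_m-m^4$, Lemma 3.3 gives
$$\alpha_a\le\lambda^{-m^4}+\tfrac58(\lambda/2)^t .\tag{3.4}$$
In particular,
$$\alpha_a<1\ \text{ for every address},\qquad \alpha_a<0.45\ \text{ if the time of } a \text{ is not }0 .\tag{3.5}$$

For a common address we may let $m\to\infty$ in (3.4), so $\alpha_a\le(\lambda/2)^t$, while $|a|=O(\sqrt{t+1})$. For the remaining addresses of $\omega_m$ we have $\alpha_a\le\lambda^{-m^4}+(\lambda/2)^{m^4/2}$, while $|a|\le12m^3$. Hence $\alpha_aD^{r|a|}\to0$ for every $r$.

By Lemma 2.3, for each $b>0$ the function
$$\phi=b\,\alpha_a\,\chi\circ f^{|a|}\ \text{ on }[a]\text{ for each address }a,\qquad \phi=0\text{ elsewhere},$$
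is $C^\infty$. It is nonnegative, and it vanishes at the endpoints of $V$ and $W$. We fix $b\in(0,1/100)$ so small that $2\lambda\|\phi'\|_\infty\le1/20$.

### 3.4. Definition of the map

Put
$$Y_0=[0.9b,\ b],\qquad Y_1=[0.5b,\ 0.54b],\qquad y_*=0.95b,$$
$$\mathcal O=\big(H_0\times(-2,2)\big)\cup\big((-2,2)\times\operatorname{int}Y_0\big).$$
We choose three zigzags on $[-2,2]$.

- The function $g$ is odd and has slopes $\pm\lambda$. It equals $\lambda y$ on $[0,1]$, and on $[1,2]$ it oscillates between $\lambda$ and $1$, with turning points at $1+j/11$.
- The function $p$ takes values in $(-2,2)$ and has slopes of modulus at least $5$. It satisfies $p(y)=P(y/b)$ on $[0.51b,0.53b]$, and $p(y)\in H_0$ for $y\notin Y_1$.
- The function $q$ takes values in $I_{m_0}$ and has slopes of modulus at least $5$.

To each of the ten endpoints of $V,W,T,T',S$ we attach, on the outside, an interval of small length $\delta$, called a *collar*. Let $H$ be the closure of the part of $[-2,2]$ left after removing $E$, $S$ and the collars. For small $\delta$ the collars are disjoint and $H\supset H_0$.

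On each component of $S\cup H$, let $\psi$ be a zigzag with values in $\operatorname{int}Y_0$ and slopes of modulus at least $2$, equal to $y_*$ at the endpoints. Define
$$F(x,y)=\begin{cases}\big(f(x),\ g(\min\{y,\,2\phi(x)-y\})\big)& x\in V\cup W,\\ \big(f(x),\ g(y)\big)& x\in T\cup T',\\ \big(p(y),\ \psi(x)\big)& x\in S,\\ \big(q(y),\ \psi(x)\big)& x\in H.\end{cases}$$

It remains to define $F$ over the collars. On the side of a collar that faces $H$, the boundary values form the curve $\gamma_1=(q(y),y_*)$. On the other side they form a curve $\gamma_0$, which is one of
$$(x',g(-|y|)),\qquad (x',g(y)),\qquad (p(y),y_*),\qquad\text{with }x'\in\partial J_0\cup\partial J_1 .$$
All these curves are transverse, lie in $\mathcal O$, and do not depend on $\delta$.

A vertical $\gamma_0$ can be shrunk linearly within $\mathcal O$ to the point $(x',y_*)$. Any curve in $(-2,2)\times\{y_*\}$ can be deformed linearly within $\mathcal O$ to $\gamma_1$. So Lemma 2.5 applies to each collar. We use it with $\eta<(1-\theta)/10$ and a common small $\delta$, and define $F$ over the collars by the resulting maps, translated or reflected in $x$.

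**Proposition 3.4.** *The map $F:Q\to Q$ is continuous and piecewise expanding. Moreover,*

1. *$F(x,y)\in\mathcal O$ whenever $x\notin E$,*
2. *the union of $E$ and the collars is a finite union of intervals whose rates satisfy $\sum_i1/s_i<1$.*

*Proof.* Continuity and (1) hold by construction. Over $T,T',S$ and $H$ the map is affine and expanding on finitely many rectangles.

Over $V\cup W$ the cells are bounded by disjoint smooth graphs. These are $y=\phi(x)$, finitely many horizontal lines, and finitely many translates of $y=2\phi(x)$. On each cell, $DF$ is $\operatorname{diag}(f',\pm\lambda)$ plus one off-diagonal entry of modulus at most $1/20$. So it expands by at least $1.05$.

For two points over one letter with $|y-y'|\le|x-x'|$, the second coordinates of the images differ by at most $(\lambda+\frac1{20})|x-x'|\le\Lambda|x-x'|$. Thus each letter has rate equal to its slope. The total in (2) is at most $\theta+10\eta<1$. ∎

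## 4. Typical Orbits

In this section we show that $F$ carries each box
$$B_m=I_m\times Y_0$$
into $B_{\pi(m)}$, and that almost every orbit enters a box. We write $(x_t,y_t)=F^t(x_0,y_0)$.

### 4.1. The boxes

**Lemma 4.1.** *Suppose that $x_0\in[\omega_m]$, $x_{|\omega_m|}\in E\cup S$ and $y_0\in Y_0$. Then $\phi(x_t)=b\lambda^tu_{m,t+1}$ for $t<N_m$, and*
$$y_t\in b\lambda^t\,[\,l_{m,t},\,u_{m,t}\,]\qquad\text{for }0\le t\le N_m .$$
*In particular, $\lambda^{K_m-N_m}y_{N_m}\in b\,P^{-1}(I_{\pi(m)})\subset Y_1$.*

*Proof.* Let $t<N_m$, and let $a$ be the address of $(m,t)$. Then $x_t\in[a]$. The point $x_{t+|a|}$ lies in $E\cup S$, where $\chi=1$. Hence $\phi(x_t)=b\alpha_a=b\lambda^tu_{m,t+1}$.

The claim about $y_t$ holds for $t=0$, since $[0.9,1]\subset[l_{m,0},u_{m,0}]$. If it holds for $t$, then Lemma 3.3 gives
$$\min\{y_t,2\phi(x_t)-y_t\}\in b\lambda^t[l_{m,t+1},u_{m,t+1}].$$
By (3.5) this interval lies in $[0,1]$, where $g$ is multiplication by $\lambda$. So the claim holds for $t+1$. The last assertion follows from Lemma 3.3 and (3.3). ∎

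**Corollary 4.2.** *We have $F^{K_m+1}(B_m)\subset B_{\pi(m)}$, and $F^{K_m+1}$ is piecewise affine on $B_m$.*

*Proof.* Let $(x_0,y_0)\in B_m$. For $N_m\le t<K_m$ we have $x_t\in T\cup T'$, so $y_t$ is multiplied by $\lambda$ at each step. By Lemma 4.1, $p(y_{K_m})\in I_{\pi(m)}$. Since $x_{K_m}\in S$, the next point is $(p(y_{K_m}),\psi(x_{K_m}))\in B_{\pi(m)}$.

The values $\phi(x_t)$ do not depend on $x_0\in I_m$. Hence $y_{K_m}$ is a zigzag function of $y_0$ alone, while $x_{K_m}$ is an affine function of $x_0$. ∎

### 4.2. Orbits outside the boxes

The following lemma is the key step. It shows that an orbit starting in $\mathcal O$ and moving over $E$ can reach $S\times Y_1$ only at a prescribed place.

**Lemma 4.3.** *Suppose that $(x_0,y_0)\in\mathcal O$, that $x_0,\dots,x_{n-1}\in E$, and that $(x_n,y_n)\in S\times Y_1$, where $n\ge0$. Then $(x_{n+1},y_{n+1})$ lies in some box $B_{m}$.*

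*Proof.* Since $x_0\notin H_0$, we have $y_0\in Y_0$. The itinerary $\iota$ of $x_0,\dots,x_{n-1}$ consists of $N\ge0$ letters $V,W$ followed by letters $T,T'$.

Over $E$, the condition $y\le0$ is preserved by $F$. As $y_n>0$, all of $y_0,\dots,y_n$ are positive. Over $T\cup T'$, the condition $y\ge0.9b$ is preserved. As $y_n<0.9b$, we get $y_t<0.9b$ for $N\le t\le n$. It follows that $N\ge1$ and
$$y_n=\lambda^{n-N}y_N .\tag{4.1}$$

For $t<N$, the inequality $y_{t+1}>0$ implies $2\phi(x_t)>y_t>0$. So $x_t\in[a]$ for some address $a$. Since $x_n\notin E$, this address is a subword of $\iota$ starting at position $t$. For $t=0$ we have $\phi(x_0)>0.45b$, so the first address has time $0$ by (3.5).

By Lemma 3.2, $\iota$ begins with some $\omega_m$, and $N=N_m$. Lemma 4.1 now gives
$$\lambda^{K_m-N}y_N\in b\,P^{-1}(I_{\pi(m)})\subset Y_1 .$$
By (4.1), $\lambda^{n-N}y_N$ also lies in $Y_1$. The endpoints of $Y_1$ have ratio $1.08<\lambda$, so $n=K_m$. Therefore $p(y_n)\in I_{\pi(m)}$, and the next point lies in $B_{\pi(m)}$. ∎

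**Lemma 4.4.** *For almost every initial point, $x_t\in S\cup H$ for infinitely many $t$.*

*Proof.* Let $\Delta_i$ be the intervals of Proposition 3.4(2), with rates $s_i$. Fix $y_0$ and indices $i_0,\dots,i_{n-1}$. Applying Definition 2.4 repeatedly, we see that the set of $x_0$ with $x_t\in\Delta_{i_t}$ for all $t<n$ has diameter at most $4\prod_{t<n}s_{i_t}^{-1}$.

Hence the set of $x_0$ whose orbit never passes over $S\cup H$ has measure at most $4(\sum_i1/s_i)^n$ for every $n$, and is null. By Fubini's theorem, the corresponding subset of $Q$ is null. So are all its preimages. ∎

**Proposition 4.5.** *Almost every orbit of $F$ enters some box $B_m$.*

*Proof.* By Lemma 4.4 we may assume that $x_j,x_{k}\in S\cup H$ for some $j<k$. We distinguish three cases.

If $x_k\in H$, the next point lies in $B_{m_0}$.

If $x_k\in S$ and $y_k\notin Y_1$, then $x_{k+1}=p(y_k)\in H_0\subset H$. The point after that lies in $B_{m_0}$.

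Finally, let $(x_k,y_k)\in S\times Y_1$. Let $i\le k$ be the largest index with $x_{i-1}\notin E$, which exists because $x_j\notin E$. By Proposition 3.4(1), $(x_i,y_i)\in\mathcal O$. Lemma 4.3 applies to the orbit of this point. ∎

*Proof of Theorem 1.1.* Take $\pi(m)=m+1$. Let $x_*$ be the fixed point of $f|_V$. Then $z_*=(x_*,0)$ is fixed by $F$. By Proposition 4.5 and Corollary 4.2, almost every orbit eventually passes through $B_m,B_{m+1},B_{m+2},\dots$, and the passage from $B_m$ to $B_{m+1}$ takes $K_m+1\sim2m^5$ steps.

Let $\mathcal U$ be a neighbourhood of $z_*$. During this passage, Lemmas 3.3 and 4.1 give
$$0<y_t\le b\big(\lambda^{-m^4}+\tfrac54(\lambda/2)^t\big)\qquad\text{for }t\le N_m .$$
So there is $R$ such that, for large $m$, the point $(x_t,y_t)$ lies in $\mathcal U$ whenever $R\le t<N_m$ and the next $R$ letters are all $V$. Since $\omega_m$ has $2m^2$ blocks, only $O(m^4)$ times of the passage are excluded.

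Up to the end of the $m$-th passage, the orbit therefore spends $O(m^5)$ steps outside $\mathcal U$. The time elapsed before that passage is of order $m^6$. Thus the empirical measures converge to $\delta_{z_*}$. By Birkhoff's theorem, any acip would have to equal $\delta_{z_*}$, which is impossible. ∎

*Proof of Theorem 1.2.* Take $\pi(m)=m$. By Corollaries 4.2 and 2.2, the forward orbit of each $B_m$ supports ergodic acip's whose basins cover almost every point of $B_m$.

The points of $B_m$ have the periodic itinerary $(\omega_mT^{m^4}S)^\infty$. Hence the forward orbits of different boxes are disjoint,  and there are infinitely many ergodic acip's. By Proposition 4.5, their basins cover almost every point of $Q$. ∎

## 5. Weakly coupled circle maps

In this section we prove Theorem 1.3. Here the two coordinates take turns in folding each other. The notation is independent of Sections 3 and 4.

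### 5.1. The circle map

Let $\mathbb T=\mathbb R/24\mathbb Z$ and $\beta=4/3$, so that $\beta^2<2$. Define a continuous map $f:\mathbb T\to\mathbb T$ by
$$f(x)=\beta|x|\ \text{ on }U=[-3,3],\qquad f(x)=12+\beta(x-12)\ \text{ on }V=[9,15],$$
and $f(4)=f(8)=f(16)=0$. On each of the arcs $[3,4]$, $[4,8]$, $[8,9]$, $[15,16]$ and $[16,21]$, we let $f$ be affine and wind at least twice around the circle.

These five arcs, together with $[-3,0]$, $[0,3]$ and $V$, form a Markov partition. The second image of each of them is the whole circle. So $f$ has a unique acip, and it is mixing [4]. The map $F_h$ is continuous, and it is piecewise expanding when $\|h'\|_\infty<1/3$.

Let $A=[-4,16]$, and choose intervals $W\subset(15,16)$ and $W'\subset(3,4)$ that $f$ maps affinely onto $A$. Put $U_+=[0,3]$. Let $\chi$ be a smooth function supported in $\operatorname{int}A$ and equal to $1$ on $U\cup V$.

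Set $\pi(m)=m$ for even $m$ and $\pi(m)=m+2$ for odd $m$. Define
$$\nu_m=U_+^{m^4}\,W'\,(V^{m^3+1}W)(V^{m^3+2}W)\cdots(V^{m^3+m^2}W),\qquad n_m=|\nu_m|,\qquad e_m=\beta^{-m^5},$$
$$D_m=\{x\in[\nu_m]:\ |f^{n_m}(x)|\le e_{\pi(m)}\}.$$
Then $n_m=m^5+O(m^4)$, and $D_m$ is an interval with
$$D_m\subset\beta^{-m^4}[3,4],\qquad |D_m|=\beta^{-2m^5+O(m^4)} .\tag{5.1}$$

### 5.2. The coupling

Call a position $t$ of $\nu_m$ *active* if it carries the letter $V$ and does not lie in the last block. There are $d_m=m^5+O(m^4)$ active positions. Let $\tau$ be the last one.

The address of an active position is the subword $V^jWV^nW$ that starts there. The exponent $n$ determines $m$ and the block. So all these addresses are distinct, and none is a prefix of another. Their lengths are $O(m^3)$.

Put $r_0=e_m$. For $t<\tau$, put $r_{t+1}=\beta r_t/2$ if $t$ is active, and $r_{t+1}=\beta r_t$ otherwise. To the address $a$ of an active position $t$, assign
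$$\alpha_a=-\beta r_t/2\quad\text{if }t<\tau,\qquad \alpha_a=\beta^{-(n_m-\tau-1)}\min D_{\pi(m)}\quad\text{if }t=\tau .$$
We have $r_t\le\beta^{-m^5+O(m^4)}$. Together with (5.1), this gives $|\alpha_a|\le4\beta^{-m^4}$ for large $m$.

Let $h$ be the function given by Lemma 2.3 for the addresses with $m\ge m_1$. It is $C^\infty$ and vanishes outside $V$. Its $C^r$ norm tends to $0$ as $m_1\to\infty$.

**Lemma 5.1.** *If $m_1$ is large and $m\ge m_1$, then the rectangle $R_m=D_m\times[-e_m,e_m]$ satisfies*
$$F_h^{n_m}(R_m)\subset[-e_{\pi(m)},e_{\pi(m)}]\times D_{\pi(m)},$$
*and $F_h^{n_m}$ is piecewise affine on $R_m$.*

*Proof.* As long as $y_t\in U$ we have $h(y_t)=0$, so $x_t$ follows $\nu_m$ under $f$. At an active time, $h(x_t)=\alpha_a$, because the address is followed by a point of $U\cup V$. At the other times $x_t$ lies in no address cylinder, and $h(x_t)=0$.

Since $f([-r,r])=[0,\beta r]$ for $r\le 3$, induction gives $|y_t|\le r_t$ for $t\le\tau$. The step at time $\tau$ then gives
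$$y_{\tau+1}\in\beta^{-(n_m-\tau-1)}\big[\min D_{\pi(m)},\ \min D_{\pi(m)}+\beta^{n_m-\tau}r_\tau\big].$$
Moreover,
$$\beta^{n_m-\tau}r_\tau=e_m\,\beta^{n_m}\,2^{1-d_m}=2^{-m^5+O(m^4)} .$$
By (5.1) and $\beta^2<2$, this is less than $|D_{\pi(m)}|$ for large $m$.

In the remaining steps $y_t$ stays in $U_+$ and is multiplied by $\beta$, so $y_{n_m}\in D_{\pi(m)}$. Also $|x_{n_m}|\le e_{\pi(m)}$ by the definition of $D_m$. The values $h(x_t)$ are constant on $R_m$, so the iterate is piecewise affine. ∎

*Proof of Theorem 1.3.* Choose $m_1$ so large that Lemma 5.1 holds and $\|h\|_{C^r}<\min\{\varepsilon,1/3\}$. The map $F_h$ commutes with the exchange of coordinates.

For even $m$, Lemma 5.1 shows that $F_h^{2n_m}$ maps $R_m$ into itself and is piecewise affine there. By Corollary 2.2, the forward orbit of $R_m$ supports an ergodic acip. Along every orbit starting in $R_m$, the coordinates visit the address cylinders of $\nu_m$ infinitely often and visit no others. Hence these acip's are distinct for different $m$.

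For odd $m$, every orbit starting in $R_m$ runs through $\nu_m,\nu_{m+2},\nu_{m+4},\dots$, and the coordinates exchange roles after each word. The points $(12,0)$ and $(0,12)$ are fixed by $F_h$. The passage through $\nu_k$ lasts $k^5+O(k^4)$ steps, and all but $O(k^4)$ of them are spent in any given neighbourhood of one of these two points, alternately. So the empirical measures converge to $\frac12(\delta_{(12,0)}+\delta_{(0,12)})$, and this measure is physical. ∎

**Remark 5.2.** We do not know whether an arbitrarily weak coupling can remove all acip's. The proof of Proposition 4.5 uses the strips over $S$ and $H$, which have no counterpart for $F_h$.
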